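\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathbb U_d}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Cinf}{\mathcal C_\infty}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\I}{\mathfrak I}
\newcommand{\Hb}{\overline H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Quenched large deviations without correctors]
{Quenched large deviations on percolation clusters without correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}
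\subjclass[2020]{60F10, 60K35, 60K37}
\keywords{Random walk, percolation clusters, large deviations, chemical distance}

\begin{abstract}
We give a short proof of the {\it quenched} large deviation principle of Berger and
Mukherjee for the {\it pair empirical measures} of simple random walk on a supercritical
percolation cluster in $\Z^d$, $d\ge2$, with its entropy formula for the rate function.
Earlier proofs extract a corrector from min-max theorems and then control its growth.
We use instead that a random path whose two ends see equally distributed environments
has an invariant, absolutely continuous occupation measure. The upper bound then follows
from Jensen's inequality and Kingman's theorem. The only geometric input is an almost
sure linear bound on the chemical distance, so the proof covers every ergodic bond
percolation with this property.
\end{abstract}

\maketitle

\section{Introduction and main results}

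\subsection{The model}

Berger and Mukherjee \cite{BM15} proved a quenched large deviation principle (LDP) for
the environment seen from a simple random walk on a supercritical percolation cluster,
and expressed the rate function through a relative entropy. The purpose of this article
is to derive their theorem by a direct argument. We begin with the setting.

Let $d\ge2$, let $\mathbb B_d$ be the set of nearest neighbor bonds of $\Z^d$, and let
$\U=\{\pm e_1,\dots,\pm e_d\}$. We write $|\cdot|$ for the maximum norm. The space
$\Omega=\{0,1\}^{\mathbb B_d}$ carries the product topology and the shifts
$(\tau_x\omega)_b=\omega_{x+b}$. A bond $b$ is {\it open} if $\omega_b=1$, and for
$e\in\U$ we abbreviate $\omega_{\{0,e\}}$ to $\omega_e$. Let $\Cinf=\Cinf(\omega)$ be
the union of the infinite open clusters. The set $\Omega_0=\{0\in\Cinf\}$ is the
intersection of the closed events that $0$ is joined to the boundary of $[-n,n]^d$, so it
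is compact. The {\it chemical distance} $D(x,y)\in[0,\infty]$ is the least number of steps
of an open path from $x$ to $y$.

Throughout, $\P$ is a probability measure on $\Omega$, invariant and ergodic under the
group $(\tau_x)_{x\in\Z^d}$, such that $\P(\Omega_0)>0$. We put
$\P_0=\P(\,\cdot\,|\,\Omega_0)$ and assume that
\begin{equation}\label{chem}
\sup_{x\in\Cinf\setminus\{0\}}\frac{D(0,x)}{|x|}<\infty\qquad\P_0\text{-almost surely.}
\end{equation}
In particular $\Cinf$ is $\P_0$-almost surely connected.

The case treated in \cite{BM15} is Bernoulli bond percolation with parameter $p>p_c(d)$,
and it satisfies these assumptions. Indeed, the infinite cluster is almost surely unique
\cite{BK89}, and by Antal and Pisztora \cite[Theorem 1.1]{AP96} there is $\rho_0<\infty$
with
\[
\limsup_{|x|\to\infty}\frac1{|x|}\log\P\big(\rho_0|x|<D(0,x)<\infty\big)<0 .
\]
The Borel--Cantelli lemma then gives \eqref{chem}.

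A {\it kernel} is a measurable function $q\colon\Omega_0\times\U\to[0,1]$ such that
$\sum_eq(\omega,e)=1$, and $q(\omega,e)>0$ exactly when $\omega_e=1$. For
$\omega\in\Omega_0$, let $P_0^{q,\omega}$ be the law of the Markov chain $(X_n)_{n\geq0}$
that starts at $0$ and jumps from $x$ to $x+e$ with probability $q(\tau_x\omega,e)$, and
let $E_0^{q,\omega}$ be the expectation. The {\it simple random walk on the cluster}
corresponds to
\[
\pi(\omega,e)=\frac{\omega_e}{\sum_{e'\in\U}\omega_{e'}} .
\]

\subsection{Main results: Quenched large deviation principle}

Let $\Mcal_1$ be the space of probability measures on $\Omega_0\times\U$. It is compact
and metrizable in the weak topology. We write $\langle f,\mu\rangle=\int f\,\d\mu$ and
study the {\it pair empirical measure}
\[
\Ln=\frac1n\sum_{k=0}^{n-1}\delta_{(\tau_{X_k}\omega,\,X_{k+1}-X_k)}\in\Mcal_1 .
\]
For a finite measure $\mu$ on $\Omega_0\times\U$, let $(\mu)_1$ and $(\mu)_2$ be its
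images under $(\omega,e)\mapsto\omega$ and $(\omega,e)\mapsto\tau_e\omega$. Set
\[
\Mcal_1^\star=\big\{\mu\in\Mcal_1\colon\ (\mu)_1=(\mu)_2\ll\P_0,\quad
\d\mu(\omega,e)=q(\omega,e)\,\d(\mu)_1(\omega)\text{ for some kernel }q\big\}.
\]
We call $q$ the kernel of $\mu$. Lemma \ref{ergodic} shows that $(\mu)_1$ is equivalent
to $\P_0$ for $\mu\in\Mcal_1^\star$. So $q$ is determined $\P_0$-almost surely, and
$\Mcal_1^\star$ is the set used in \cite{BM15}. The {\it relative entropy functional} is
\[
\I(\mu)=\int\log\frac q\pi\,\d\mu\quad\text{for }\mu\in\Mcal_1^\star,
\qquad\qquad\I(\mu)=\infty\quad\text{otherwise.}
\]
For $\mu\in\Mcal_1^\star$ we have $\int|\log q|\,\d\mu\le\log2d$ and
$0\le\I(\mu)\le\log 2d$. For bounded measurable $f$ on $\Omega_0\times\U$ define
\begin{equation}\label{Hdef}
\Hb(f)=\sup_{\mu\in\Mcal_1^\star}\big\{\langle f,\mu\rangle-\I(\mu)\big\}.
\end{equation}
On continuous functions $\Hb$ is the Fenchel--Legendre transform $\I^\star$ of $\I$, and
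the double transform is
\[
\I^{\star\star}(\mu)=\sup_{f\text{ continuous}}\big\{\langle f,\mu\rangle-\Hb(f)\big\}.
\]

\begin{theorem}[Quenched LDP for the pair empirical measures]\label{level2}
The function $\I^{\star\star}$ is convex and has compact level sets. For $\P_0$-almost
every $\omega$, all closed $\mathcal K\subset\Mcal_1$ and all open
$\mathcal G\subset\Mcal_1$,
\begin{align}
\limsup_{n\to\infty}\frac1n\log P_0^{\pi,\omega}(\Ln\in\mathcal K)
&\le-\inf_{\mathcal K}\I^{\star\star},\label{ldpub}\\
\liminf_{n\to\infty}\frac1n\log P_0^{\pi,\omega}(\Ln\in\mathcal G)
&\ge-\inf_{\mathcal G}\I^{\star\star}.\label{ldplb}
\end{align}
\end{theorem}

As in \cite{BM15}, the main step is the following limit.

\begin{theorem}[Logarithmic moment generating functions]\label{momgen}
For every bounded measurable $f\colon\Omega_0\times\U\to\R$,
\[
\lim_{n\to\infty}\frac1n\log E_0^{\pi,\omega}\big\{\e^{n\langle f,\Ln\rangle}\big\}
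=\Hb(f)\qquad\P_0\text{-almost surely.}
\]
\end{theorem}

For Bernoulli percolation and continuous $f$, these are Theorems 1.1 and 1.2 of
\cite{BM15}. The continuous map $\xi(\mu)=\int e\,\d\mu(\omega,e)$ sends $\Ln$ to
$X_n/n$, which leads to the next statement.

\begin{cor}[Quenched LDP for the mean velocity]\label{level1}
For $\P_0$-almost every $\omega$, the laws of $X_n/n$ under $P_0^{\pi,\omega}$ satisfy an
LDP whose rate function $J$ is the lower semicontinuous envelope of the convex function
$J_0(x)=\inf\{\I(\mu)\colon\xi(\mu)=x\}$.
\end{cor}

\begin{remark}
By convexity, $J$ and $J_0$ can differ only on the relative boundary of $\{J_0<\infty\}$.
The corollary is stated in \cite{BM15} with $J_0$ itself, but the envelope is sometimes
needed. Suppose that $p$ exceeds the threshold for oriented percolation. With positive
probability, $P_0^{\pi,\omega}(\|X_n\|_1=n)\ge(2d)^{-n}$ for all $n$, so $J$ is finite at
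some point of the $\ell^1$ unit sphere. However, $J_0=\infty$ on that sphere, because
each $\mu\in\Mcal_1^\star$ charges both of the steps $\pm e_1$.
\end{remark}

\subsection{Literature review}

Quenched LDPs for the velocity of an elliptic random walk in a random environment on
$\Z^d$ were obtained through subadditivity by Zerner \cite{Z98} and Varadhan \cite{V03}.
Kubota \cite{K12} carried Zerner's method over to percolation clusters. In these works
the rate function is described by a subadditive limit.

Variational formulas came from the min-max method of Kosygina, Rezakhanlou and Varadhan
\cite{KRV06}. It was adapted to elliptic walks by Rosenbluth \cite{R06} and Yilmaz
\cite{Y09}, and to random potentials by Rassoul-Agha, Sepp\"al\"ainen and Yilmaz
\cite{RSY13}. Still in the elliptic setting, Rassoul-Agha and Sepp\"al\"ainen \cite{RS14}
proved existence of the free energy by subadditivity, and \cite{RSY17} gives a proof
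without min-max theorems of the formula for it as an infimum over cocycles. The formula
needed here is the dual one, \eqref{Hdef}, a supremum over measures. A related formula
for Lyapunov exponents of Brownian motion, in terms of divergence-free fields, is due to
Rue{\ss} \cite{Ru13}.

The closest works are \cite{BM15} and its extension by Berger, Mukherjee and Okamura
\cite{BMO18}, which streamlines the variational analysis by using the coercivity of the
entropy, and includes correlated models. Both prove the upper bound in Theorem
\ref{momgen} by exchanging suprema and infima in \eqref{Hdef}, taking a weak limit of
gradients, and showing that the resulting {\it corrector} grows sublinearly on the
cluster. For bond models, Assumptions 1--3 of \cite{BMO18} imply ours by the
Borel--Cantelli lemma. Their Assumptions 4 and 5, an exponential tail bound and the FKG
inequality, are not needed here.

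\subsection{Outline}

Section \ref{s:idea} explains the idea. Section \ref{s:lb} proves the lower bound by the
usual change of measure, as in \cite{KRV06,Y09,BM15}; its ergodic theorem goes back to
Kozlov \cite{K85}. Section \ref{s:bridge} contains the new step, Proposition \ref{key},
which replaces the whole construction of the corrector. Theorem \ref{momgen} is completed
in Section \ref{s:momgen}, and Section \ref{s:ldp} deduces the LDPs by standard convexity
arguments. No result of \cite{BM15} or \cite{BMO18} is used.

Two further debts should be recorded. The function $-F$ of Section \ref{s:bridge} is an
analogue of Ma\~n\'e's action potential at the critical value \cite{M97}; see \cite{DS11}
for stationary media. The passage from finitely many lines to all directions in Theorem
\ref{sublinear} is the familiar proof of a shape theorem \cite{CD81,B90}, with shifts
induced along lines as in \cite{GM04,BB07}.

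\section{Closing paths in distribution: Main idea of the proof}\label{s:idea}

This section is motivation only. For an irreducible Markov chain on a finite set, the
analogue of Theorem \ref{momgen} has a simple explanation. A few extra steps close any
path into a loop. The pair empirical measure of a loop has equal marginals, so it is a
competitor in the entropy formula.

On the cluster, a path that travels a distance of order $n$ cannot be closed cheaply.
But it is enough to close it {\it in distribution}. Suppose that the path ends at a site
$y(\omega)$ for which $\tau_{y(\omega)}\omega$ has the same law as $\omega$. Then its
occupation measure, averaged over $\omega$, has equal marginals. It is also absolutely
continuous, because the path sees only translates of $\omega$. So it is essentially a
competitor in \eqref{Hdef}, and this bounds the partition function from $0$ to $y$ in
the mean.

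The successive visits of a lattice line to a fixed set of environments are endpoints of
this kind. Kingman's theorem turns the bound in the mean into an almost sure bound along
each line, and \eqref{chem} lets us reach every other site of the cluster from a nearby
line at small cost.

\section{The ergodic theorem and the lower bound}\label{s:lb}

\begin{lemma}\label{ergodic}
Let $\mu\in\Mcal_1^\star$ have kernel $q$. Then $(\mu)_1$ is equivalent to $\P_0$.
Moreover, for each $g\in L^1(\mu)$ and $\P_0$-almost every $\omega$, we have
$\langle g,\Ln\rangle\to\langle g,\mu\rangle$ almost surely under $P_0^{q,\omega}$.
\end{lemma}

\begin{proof}
Call a measurable set $B\subset\Omega_0$ {\it stable} if, for $\P_0$-almost every
$\omega\in B$, we have $\tau_e\omega\in B$ whenever $\omega_e=1$. Almost surely no
translate of $\omega$ lies in the exceptional null set, and $\Cinf$ is connected. Hence a
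stable set agrees $\P_0$-almost surely with the shift invariant event
$\bigcup_x\tau_x^{-1}B$, and so has $\P_0$-measure $0$ or $1$.

The set $B=\{\d(\mu)_1/\d\P_0>0\}$ is stable, since $(\mu)_2(B^c)=(\mu)_1(B^c)=0$ and $q$
is positive on open bonds. This proves the first claim.

Sample $\omega$ from $(\mu)_1$ and run the walk with kernel $q$. Since $(\mu)_1=(\mu)_2$,
the sequence $(\tau_{X_k}\omega,X_{k+1}-X_k)_{k\geq0}$ is stationary with marginal $\mu$.
By Birkhoff's theorem, $\langle g,\Ln\rangle$ converges almost surely to a variable $Y$
with mean $\langle g,\mu\rangle$. For $a\in\R$ put $h(\omega)=P_0^{q,\omega}(Y>a)$. The
Markov property gives $h(\omega)=\sum_eq(\omega,e)h(\tau_e\omega)$, whence
\[
\int\big(h(\tau_e\omega)-h(\omega)\big)^2\,\d\mu
=\int h^2\,\d(\mu)_2-\int h^2\,\d(\mu)_1=0 .
\]
Thus all the sets $\{h>b\}$ are stable, and $h$ is almost surely constant. By L\'evy's
zero-one law, $h(\tau_{X_n}\omega)\to\mathbf 1_{\{Y>a\}}$, so the constant is $0$ or $1$.
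As $a$ is arbitrary, $Y$ is almost surely equal to its mean.
\end{proof}

\begin{lemma}\label{lower}
Let $\mathcal G\subset\Mcal_1$ be open and let $f$ be bounded and measurable. Then,
$\P_0$-almost surely,
\[
\liminf_{n\to\infty}\frac1n\log
E_0^{\pi,\omega}\big\{\e^{n\langle f,\Ln\rangle}\mathbf 1_{\{\Ln\in\mathcal G\}}\big\}
\ge\sup_{\mu\in\mathcal G}\big\{\langle f,\mu\rangle-\I(\mu)\big\}.
\]
\end{lemma}

\begin{proof}
The supremum is approached along a sequence, so it suffices to treat one
$\mu\in\mathcal G\cap\Mcal_1^\star$. Let $q$ be its kernel and put $g=f-\log(q/\pi)$ on
open bonds. Then $g\in L^1(\mu)$ and
$\langle g,\mu\rangle=\langle f,\mu\rangle-\I(\mu)$. For $\eps>0$, the expectation in the
statement equals
\[
E_0^{q,\omega}\big\{\e^{n\langle g,\Ln\rangle}\mathbf 1_{\{\Ln\in\mathcal G\}}\big\}
\ge\e^{n(\langle g,\mu\rangle-\eps)}\,
P_0^{q,\omega}\big(\Ln\in\mathcal G,\ \langle g,\Ln\rangle>\langle g,\mu\rangle-\eps\big).
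\]
Apply Lemma \ref{ergodic} to $g$ and to finitely many continuous functions that define a
neighborhood of $\mu$ inside $\mathcal G$. It shows that the last probability tends to
$1$ for $\P_0$-almost every $\omega$.
\end{proof}

\section{Point-to-point partition functions}\label{s:bridge}

Let $\sigma$ be the measure on $\Omega_0\times\U$ given by
$\d\sigma(\omega,e)=\omega_e\,\d\P_0(\omega)$. It has mass at most $2d$. It is preserved
by the reversal $(\omega,e)\mapsto(\tau_e\omega,-e)$, so $(\sigma)_1=(\sigma)_2$. Its
normalization therefore lies in $\Mcal_1^\star$, with kernel $\pi$ and zero entropy.

Fix a bounded measurable $f$. The previous observation gives $|\Hb(f)|\le\|f\|_\infty$.
For $\omega_e=1$ we set
\[
V(\omega,e)=f(\omega,e)+\log\pi(\omega,e)-\Hb(f),
\qquad\text{so that}\quad|V|\le c:=2\|f\|_\infty+\log2d .
\]
With this notation, \eqref{Hdef} says that
\begin{equation}\label{critical}
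\int(V-\log q)\,\d\mu\le0\qquad\text{for every }\mu\in\Mcal_1^\star\text{ with kernel }q.
\end{equation}

For an open path $\gamma=(x_0,\dots,x_m)$ in $\Cinf(\omega)$, not necessarily
self-avoiding, and a function $g$ on $\Omega_0\times\U$, write
$g_\omega(\gamma)=\sum_{j<m}g(\tau_{x_j}\omega,x_{j+1}-x_j)$. For $x,y\in\Cinf(\omega)$
define
\[
Z_m^\omega(x,y)=\sum_\gamma\e^{V_\omega(\gamma)},\qquad\qquad
F_\omega(x,y)=\sup_{m\ge0}\,\log Z_m^\omega(x,y),
\]
where the sum runs over the open paths of $m$ steps from $x$ to $y$. At this point we do
not exclude $F=+\infty$. Clearly $F_\omega(x,y)=F_{\tau_x\omega}(0,y-x)$. When $\Cinf$ is
connected, following a shortest path and concatenating paths give
\begin{equation}\label{super}
F_\omega(x,y)\ge-c\,D(x,y),\qquad\qquad
F_\omega(x,w)\ge F_\omega(x,y)+F_\omega(y,w).
\end{equation}

\subsection{The bound in the mean}

\begin{prop}\label{key}
Let $B\subset\Omega_0$ and $y\colon B\to\Z^d$ be measurable, with
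$\int_BD(0,y(\omega))\,\d\P<\infty$. Suppose that $\omega\mapsto\tau_{y(\omega)}\omega$
preserves the restriction of $\P$ to $B$. Then
\[
\int_BF_\omega(0,y(\omega))\,\d\P\le0 .
\]
\end{prop}

\begin{proof}
Fix $N\in\N$. Let $m=m(\omega)$ be the smallest maximizer of $j\mapsto Z_j^\omega(0,y)$
over $0\le j\le D(0,y)+N$, and put $Z=Z_m^\omega(0,y)$. Both $m$ and $\log Z$ are
integrable on $B$, since $-cD(0,y)\le\log Z\le(c+\log2d)m$. As $N\to\infty$, $\log Z$
increases to $F_\omega(0,y)$. By monotone convergence it is enough to show that
$\int_B\log Z\,\d\P\le0$.

\smallskip
\noindent{\bf Step 1: An invariant measure.}
Let $Q_\omega(\gamma)=\e^{V_\omega(\gamma)}/Z$. This is a probability measure on the open
paths of $m$ steps from $0$ to $y$. Define its averaged occupation measure $\nu$ on
$\Omega_0\times\U$ by
\[
\int g\,\d\nu=\int_B\sum_\gamma Q_\omega(\gamma)\,g_\omega(\gamma)\,\d\P .
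\]
It has finite mass $\int_Bm\,\d\P$ and is carried by $\{\omega_e=1\}$. We have
$(\nu)_1\ll\P_0$, because almost surely no translate of $\omega$ lies in a given null set.
If $g(\omega,e)=h(\tau_e\omega)-h(\omega)$ with $h$ bounded and measurable, then
$g_\omega(\gamma)$ telescopes to $h(\tau_y\omega)-h(\omega)$, whose integral over $B$
vanishes by assumption. Hence $(\nu)_1=(\nu)_2$.

For $\eps>0$, the measure $\nu+\eps\sigma$ has the same properties, and its density is
positive on all open bonds. So its normalization belongs to $\Mcal_1^\star$. Let $q$ be
the kernel. By \eqref{critical}, and since $V-\log q\ge-c$,
\begin{equation}\label{almost}
\int(V-\log q)\,\d\nu\le-\eps\int(V-\log q)\,\d\sigma\le2dc\,\eps .
\end{equation}

\smallskip
\noindent{\bf Step 2: Jensen's inequality.}
Let $R_\omega(\gamma)=\exp\{(\log q)_\omega(\gamma)\}$ be the probability that the first
$m$ steps of the walk with kernel $q$ follow $\gamma$. For each $\omega$,
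\[
\log Z-\sum_\gamma Q_\omega(\gamma)\,(V-\log q)_\omega(\gamma)
=\sum_\gamma Q_\omega(\gamma)\log\frac{R_\omega(\gamma)}{Q_\omega(\gamma)}
\le\log\sum_\gamma R_\omega(\gamma)\le0 .
\]
Integrating over $B$ and using \eqref{almost}, we obtain
$\int_B\log Z\,\d\P\le2dc\,\eps$. Now let $\eps\downarrow0$.
\end{proof}

\subsection{The almost sure bound}

We use two classical facts about a measure preserving map $T$ of a finite measure space;
see \cite[Chapter 1]{Kr85}. First, the return time to a set of positive measure is almost
everywhere finite and integrable on that set, and the first return map preserves the
restricted measure (Poincar\'e, Kac). Second, suppose that integrable functions $F_k$
satisfy $F_{k+l}\ge F_k+F_l\circ T^k$ and $\sup_kk^{-1}\int F_k<\infty$. Then $F_k/k$
converges almost everywhere and in $L^1$ to a $T$-invariant function (Kingman \cite{K68}).

\begin{theorem}[Sublinear growth on the cluster]\label{sublinear}
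For $\P_0$-almost every $\omega$,
\[
\limsup_{n\to\infty}\frac1n\,\max_{y\in\Cinf,\ |y|\le n}F_\omega(0,y)\le0 .
\]
\end{theorem}

\begin{proof}
For $\rho\in\N$ let
\[
A=A_\rho=\big\{\omega\in\Omega_0\colon\ D(0,x)\le\rho|x|\text{ for all }x\in\Cinf\big\}.
\]
By \eqref{chem} these sets exhaust $\Omega_0$ up to a null set. So we may fix $\rho$ with
$\P(A)>0$ and prove the claim almost surely on $A$.

\smallskip
\noindent{\bf Step 1: Along a line.}
Fix $z\in\Z^d\setminus\{0\}$. For $\omega\in A$, let $0=r_0<r_1<\cdots$ be the integers
$r\ge0$ with $\tau_{rz}\omega\in A$. The first return map $T\omega=\tau_{r_1z}\omega$
preserves $\P$ on $A$, each $r_k$ is integrable, and $T^k\omega=\tau_{r_kz}\omega$. By
Birkhoff's theorem, $r_k/k$ has a finite limit, which is at least $1$.

Put $F_k(\omega)=F_\omega(0,r_kz)$. Since $D(0,r_kz)\le\rho|z|r_k$, Proposition \ref{key}
applies with $y=r_kz$ and any $T$-invariant set $B\subset A$. It gives
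\begin{equation}\label{mean}
\int_BF_k\,\d\P\le0 .
\end{equation}
By \eqref{super} and the case $B=A$, the $F_k$ are integrable and satisfy the hypotheses
of Kingman's theorem. Let $\overline F=\lim_kF_k/k$. Taking $B=\{\overline F>0\}$ in
\eqref{mean} yields $\int_B\overline F\,\d\P\le0$, so this set is null. Thus, almost surely
on $A$ and for all $z\neq0$ simultaneously, every $F_k$ is finite and
\begin{equation}\label{line}
r_k/r_{k-1}\to1,\qquad\qquad\limsup_{k\to\infty}F_k/k\le0 .
\end{equation}

\smallskip
\noindent{\bf Step 2: Between the lines.}
Fix such an $\omega$. Since $\tau_{r_kz}\omega\in A$, every $y\in\Cinf$ satisfies
$D(y,r_kz)\le\rho|y-r_kz|$. By \eqref{super},
\begin{equation}\label{lip}
F_\omega(0,y)\le F_\omega(0,r_kz)+c\rho\,|y-r_kz| .
\end{equation}
In particular $F_\omega(0,y)$ is finite for every $y\in\Cinf$.

Fix $M\in\N$. Given $y\in\Cinf\setminus\{0\}$, put $t=|y|/M$. Rounding the coordinates of
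$y/t$ gives $z\in\Z^d$ with $|z|=M$ and $|y-tz|\le t/2$. For this $z$, choose $k$ with
$r_{k-1}<t\le r_k$, and note that $k\le t+1$. Only finitely many $z$ occur. Hence
$k\to\infty$ as $|y|\to\infty$, and \eqref{line} gives
\[
F_\omega(0,r_kz)\le o(t),\qquad\qquad|y-r_kz|\le\frac t2+M(r_k-t)=\frac t2+o(t).
\]
Inserting this in \eqref{lip}, we find
\[
\limsup_{y\in\Cinf,\ |y|\to\infty}\frac{F_\omega(0,y)}{|y|}\le\frac{c\rho}{2M}.
\]
As $M$ is arbitrary, the theorem follows.
\end{proof}

\section{Limiting logarithmic moment generating functions:
proof of Theorem \ref{momgen}}\label{s:momgen}

The lower bound is Lemma \ref{lower} with $\mathcal G=\Mcal_1$. For the upper bound, we
sum over the position of the walk at time $n$:
\[
\e^{-n\Hb(f)}\,E_0^{\pi,\omega}\big\{\e^{n\langle f,\Ln\rangle}\big\}
=\sum_{y\in\Cinf,\ |y|\le n}Z_n^\omega(0,y)
\le(2n+1)^d\exp\Big\{\max_{y\in\Cinf,\ |y|\le n}F_\omega(0,y)\Big\}.
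\]
By Theorem \ref{sublinear}, the right side is $\P_0$-almost surely at most $\e^{o(n)}$.
\qed

\section{Large deviation bounds}\label{s:ldp}

\begin{lemma}\label{convex}
The functional $\I$ is convex, and $\I^{\star\star}$ is its lower semicontinuous envelope.
In particular, $\inf_{\mathcal G}\I^{\star\star}=\inf_{\mathcal G}\I$ for every open
$\mathcal G\subset\Mcal_1$.
\end{lemma}

\begin{proof}
Write $\d\mu(\omega,e)=\psi(\omega,e)\,\d\P_0(\omega)$. The set $\Mcal_1^\star$ is convex,
and on it
\[
\I(\mu)=\int\sum_{e\colon\omega_e=1}\psi(\omega,e)
\log\frac{\psi(\omega,e)}{\pi(\omega,e)\sum_{e'}\psi(\omega,e')}\,\d\P_0 .
\]
This is convex in $\psi$, because $(a,b)\mapsto a\log(a/b)$ is jointly convex. The
envelope of $\I$ is therefore convex, lower semicontinuous, nonnegative and somewhere
finite, and it has the same transform as $\I$. Extend it by $+\infty$ to the signed
measures with the weak topology. By the Fenchel--Moreau theorem
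\cite[Lemma 4.5.8]{DZ98}, such a function equals its double transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level2}]
The function $\I^{\star\star}$ is convex and lower semicontinuous on the compact space
$\Mcal_1$, so its level sets are compact.

Outside a single null set, Lemma \ref{lower} with $f=0$ holds for all members of a
countable base of $\Mcal_1$, and hence for all open sets. Together with Lemma \ref{convex},
this is \eqref{ldplb}.

Outside a single null set, Theorem \ref{momgen} holds for a countable dense set of
continuous functions. It then holds for all continuous $f$, since both sides are
$1$-Lipschitz in the uniform norm. Let $\mathcal K$ be closed and let
$a<\inf_{\mathcal K}\I^{\star\star}$. The open sets
$\mathcal G_f=\{\mu\colon\langle f,\mu\rangle-\Hb(f)>a\}$, with $f$ continuous, cover
$\mathcal K$, so finitely many of them do. For each of these, Markov's inequality gives
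\[
P_0^{\pi,\omega}(\Ln\in\mathcal G_f)
\le\e^{-n(a+\Hb(f))}\,E_0^{\pi,\omega}\big\{\e^{n\langle f,\Ln\rangle}\big\}
=\e^{-na+o(n)} .
\]
This proves \eqref{ldpub}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{level1}]
The contraction principle \cite[Theorem 4.2.1]{DZ98} gives the LDP with the lower
semicontinuous rate function $J(x)=\inf\{\I^{\star\star}(\mu)\colon\xi(\mu)=x\}$. By Lemma
\ref{convex}, $J_0$ is convex and $\inf_OJ=\inf_OJ_0$ for every open $O\subset\R^d$. Hence
$J$ is the lower semicontinuous envelope of $J_0$.
\end{proof}

\end{document}
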